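# Nonanalytic hopping absorption in semiconductors: exact coefficient and arbitrary magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-frequency absorption of sound and microwaves by impurity pairs is calculated without expanding the response of a pair in powers of the wave amplitude. The leading nonlinear correction is negative and linear in the amplitude. For piezoelectric relaxation only conflicting order-of-magnitude estimates of this term were available. We find its coefficient exactly by mapping the balance equation onto the Kepler problem. The dependence on a magnetic field of any strength and direction is obtained by quadrature, both outside and inside the Coulomb gap. The polarization dependence of the correction determines the full anisotropy of the tunneling exponent, which the linear absorption does not.

## I. Introduction

This paper concerns the relaxational absorption of a wave by close pairs of localized states that share one electron [1,2]. The wave modulates the level spacing of a pair, and energy is lost because the populations lag behind. Large amplitudes have been treated for glasses and semiconductors [3], and the nonlinear response of glasses has been compared with vibrating-reed experiments [4]. Hopping absorption in a magnetic field, and its nonlinearity, were studied by Galperin and Priev [5].

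Kirkengen and Galperin [6,7] showed that the nonlinearity is anomalously strong at $\omega\tau\ll1$, where $\tau$ is the minimal relaxation time of a thermal pair. We set $k_B=1$ and write $F=e\mathcal E_0a/T$, where $\mathcal E_0$ is the field amplitude and $a$ the localization length. For deformational relaxation they found a relative correction proportional to $F^2/\sqrt{\omega\tau}$.

For piezoelectric relaxation their expansion diverges. Cutting it off, they obtained a term proportional to $|F|$, estimated in Ref. [7] as $+0.1|F|$. For the same relaxation law in metallic glasses, Ref. [6] gives a negative term enhanced by $(\omega\tau)^{-1}$. Thus even the sign and the frequency dependence were unsettled. The magnetic field was treated in Ref. [7] only in the weak and strong limits, and for two orientations.

Here we solve this problem within the same model and to the same leading logarithmic accuracy. The absorbed power is

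$$
\frac{P}{P_{\rm lin}}=1-c_n\frac{M_3}{M_2}\,f+o(f),\qquad f=\frac{e\mathcal E_0\mathcal La_H}{T}. \tag{1}
$$

Here $\mathcal L$ is the logarithm of the hopping problem and $a_H$ is the localization length along the magnetic field. The moments $M_k$ are explicit integrals for every strength and direction of that field. The piezoelectric coefficient is given exactly by Eq. (23), which yields $c_1=0.736\pm0.008$. The deformational coefficient is $c_3=32/9\pi^2$. In Eq. (1) the limit $\omega\tau\to0$ is taken before $f\to0$.

Sections II and III describe a single pair and the ensemble. Section IV takes the two limits. The coefficients and the magnetic field dependence are derived in Sec. V, and the range of validity is discussed in Sec. VI.

## II. Losses of a driven two-level system

As in Ref. [7], a pair has the level spacing $2\epsilon$, with

$$
\epsilon=\sqrt{x^2+\Lambda^2},\qquad x=\Delta+d\cos\omega t .
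$$

The population difference $m$ obeys the adiabatic balance equation

$$
\dot m=-\frac{\Lambda^2}{\tau T^2}\,w\!\left(\frac\epsilon T\right)(m-m_0),\qquad m_0=\tanh\frac\epsilon T,\qquad w(y)=y^{n-2}\coth y. \tag{2}
$$

The exponent is $n=1$ for piezoelectric and $n=3$ for deformational coupling to phonons. The energy absorbed per period is $W=-\oint m\,d\epsilon$.

From now on $\epsilon,x,\Delta,d$ and $W$ are measured in units of $T$. Put $\theta=\omega t$ and $g=\Lambda^2/(T^2\omega\tau)$, so that $\epsilon^2=x^2+g\,\omega\tau$. In the reduced time $u=\int_0^\theta w\,d\theta$ the relaxation rate is the constant $g$. The periodic solution is therefore

$$
m(u)=g\int_0^\infty e^{-gv}m_0(u-v)\,dv .
$$

We insert it into $W=\oint\epsilon\,dm=g\oint\epsilon\,(m_0-m)\,du$. Both $\epsilon$ and $m_0$ are even in $u$, so their correlation function is even in $v$. With the notation $[A]_v=A(u+v)-A(u)$, this gives

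$$
W=\frac{g^2}{2}\oint du\int_0^\infty dv\;e^{-gv}\,[\epsilon]_v\,[m_0]_v. \tag{3}
$$

We shall need a bound on $W$. We have $0\le[\epsilon]_v[m_0]_v\le S[\epsilon]_v^2$, where $S=\mathrm{sech}^2\max(\Delta-|d|,0)$ for $\Delta\ge 0$. The integral $\oint[\epsilon]_v^2du$ exceeds neither $v^2\oint(\partial_u\epsilon)^2du$ nor $2\oint(\epsilon-\epsilon_{\min})^2du$. Hence

$$
W\le S\min\left\{\frac1g\oint\frac{(\partial_\theta\epsilon)^2}{w}\,d\theta,\;\; g\oint w\,(\epsilon-\epsilon_{\min})^2d\theta\right\}.
$$

Now use $1\le\epsilon\coth\epsilon\le1+\epsilon$, $|\partial_\theta\epsilon|\le|xd|/\epsilon$ and $\epsilon-\epsilon_{\min}\le\min(\epsilon,2|d|)$. For both values of $n$ and all $\omega\tau\le1$ we obtain

$$
0\le W\le C\,S\,(1+\Delta+|d|)^4\min(g,1/g), \tag{4}
$$

where $C$ denotes a numerical constant.

## III. Impurity pairs in a magnetic field

### A. Tunneling exponent

A pair with separation $\mathbf r$ has $\Lambda=\Lambda_0e^{-\zeta(\mathbf r)}$, so that

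$$
g=e^{-2(\zeta-\mathcal L)},\qquad \mathcal L=\ln\frac{\Lambda_0}{T\sqrt{\omega\tau}} .
$$

As usual, the prefactor of the overlap is neglected. The tail of a bound state follows from the imaginary-time propagator in a uniform magnetic field, whose saddle point gives

$$
\zeta=\min_{t>0}\left[\frac t{a_H^2}+\frac{r_\parallel^2}{4t}+\frac{r_\perp^2}{4\lambda^2}\coth\frac t{\lambda^2}\right]. \tag{5}
$$

Here $\lambda$ is the magnetic length. This tail is known [8], and we take it as an input. It reduces to both limiting forms used in Ref. [7].

Put $\mathbf r=\mathcal La_H\mathbf R$ and $t=\mathcal La_H^2s$, and let $\alpha$ be the angle between $\mathbf R$ and $\mathbf H$. Then $\zeta=\mathcal LZ$, with

$$
Z=\min_{s>0}\left[s+\frac{R^2Q}{4s}\right],\qquad Q=\cos^2\alpha+\beta\coth\beta\,\sin^2\alpha,\qquad \beta=hs .
$$

The magnetic field enters through the single parameter

$$
h=\mathcal La_H^2/\lambda^2 .
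$$

At the minimum $R\,\partial_RZ=2(Z-s)$. Since $Q\ge1$ and $Q$ does not decrease with $\beta$, we have $Z\ge R$ and $s\le Z/2$. Therefore $\partial_RZ\ge1$.

The absorbing pairs will turn out to lie on the *tunneling surface* $Z=1$. It is given by

$$
R^2=\max_s\frac{4s(1-s)}{Q},\qquad \frac{1-2s}{1-s}=\frac{\beta\coth\beta\,\sin^2\alpha}{Q}\left(1-\frac{2\beta}{\sinh2\beta}\right). \tag{6}
$$

The left side of the second equation decreases with $s$. Its right side is a product of two nonnegative increasing functions of $\beta$. So the root is unique and lies in $0<s\le1/2$. Off the axis, both $s$ and $R$ decrease strictly with $h$.

### B. Pair distribution

We use the distributions of Refs. [7,9] in the regime $e^2/\kappa r\gg T$, where $\kappa$ is the dielectric constant. The density of pairs in $(\mathbf r,\Delta)$ is then $N_qr^{-q}$, with $q=1$ outside the Coulomb gap and $q=5$ inside it.

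Let $\mathbf e$ be the unit polarization vector, making an angle $\chi$ with $\mathbf H$. Then $d=f\,\mathbf e\cdot\mathbf R$, and

$$
P=\frac{\omega T^2}{2\pi}\int_{r>a_H}d^3r\,N_qr^{-q}\int_0^\infty d\Delta\;W. \tag{7}
$$

## IV. Calculation of the absorption

### A. Low frequencies

Let $\omega\tau\to0$ at fixed $f$ and $h$. At fixed $g$ we have $\epsilon\to|x|$. If $n=3$, or if $\Delta>|d|$, one may simply put $\epsilon=|x|$ in Eq. (3).

If $n=1$ and $\Delta<|d|$, the limiting $w\sim x^{-2}$ is not integrable at the two zeros of $x$. The memory factor $\exp(-g\int w\,d\theta)$ across a zero then tends to zero. On each arc between the zeros, $m$ converges to the solution for that arc alone, and $u$ covers the whole real line. Since $|m|\le1$ and $|\partial_\theta\epsilon|\le|d|$, the loss converges as well. On each arc $\epsilon$ and $m_0$ are even about the midpoint and decay as $1/|u|$. Thus Eq. (3) still holds, with $\oint du$ standing for the sum of $\int_{-\infty}^\infty du$ over the two arcs.

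The integral over $\zeta$, with $|d\zeta|=dg/2g$, is now elementary:

$$
\int_0^\infty\frac{dg}{2g}\,W=\frac{\pi^2d^2}4\,\mathcal D,\qquad \mathcal D(\Delta,d)=\frac1{\pi^2d^2}\oint du\int_0^\infty\frac{dv}{v^2}\,[\epsilon]_v[m_0]_v. \tag{8}
$$

This is an integral of Douglas type [10]. It is unchanged by a rescaling of $u$. We define

$$
G_n(d)=\int_0^\infty\mathcal D\,d\Delta .
$$

In Eq. (7) we take $\zeta-\mathcal L$ as the radial variable along each direction $\mathbf n$. At fixed $\zeta-\mathcal L$, the quantities $R$ and $\partial_RZ$ tend to their values on the tunneling surface. By Eq. (4), the $\Delta$ integral is at most $C(1+|d|)^5e^{-2|\zeta-\mathcal L|}$. The region $\zeta<\mathcal L/2$ is therefore exponentially small in $\mathcal L$. Elsewhere the remaining factors grow at most polynomially, because $R\le Z$ and $\partial_RZ\ge1$. Dominated convergence then gives, for any amplitude,

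$$
P\simeq P_*\int\frac{d\mathbf n}{4\pi}\,\frac{R^{5-q}}{2(1-s)}\,(\mathbf e\cdot\mathbf n)^2\,G_n(fR\,\mathbf e\cdot\mathbf n), \tag{9}
$$

where $P_*=\frac{\pi^2}{2}\,\omega e^2\mathcal E_0^2N_q\,a_H^{5-q}\mathcal L^{4-q}$, and $R$ and $s$ are given by Eq. (6).

### B. Small amplitudes

Put $\Delta=b|d|$ and let $d\to0$ at fixed $b$. Then $w/\epsilon^{n-3}$ and $[m_0]_v/[\epsilon]_v$ are both $1+O(d^2)$, uniformly over the period and over bounded ranges of $b$. Hence $\mathcal D=D_n(b)[1+O(d^2)]$, where

$$
D_n(b)=\frac1{\pi^2}\oint du\int_0^\infty\frac{dv}{v^2}\,[\epsilon]_v^2,\qquad \epsilon=|b+\cos\theta|,\qquad du=\epsilon^{n-3}d\theta. \tag{10}
$$

The explicit results of Sec. V show that $D_n$ is integrable on $0<b<2$.

To control $b\ge2$, write $\epsilon=\Delta(1+\eta\cos\theta)$ with $\eta=d/\Delta$. Equation (8) becomes

$$
\mathcal D=\frac1{\pi^2}\int_0^{2\pi}\!d\theta\int_\theta^\infty\! d\theta'\,\frac{(\cos\theta-\cos\theta')^2}{(\theta-\theta')^2}\;\frac{w(\epsilon)w(\epsilon')}{\bar w^2}\;\frac{\tanh\epsilon-\tanh\epsilon'}{\epsilon-\epsilon'},
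$$

where $\bar w$ is the mean of $w$ over $(\theta,\theta')$. At $\eta=0$ this equals $\mathrm{sech}^2\Delta$, so $G_n(0)=1$.

The functions $\epsilon^j\partial_\epsilon^j\ln w$ and $\epsilon^j\partial_\epsilon^j\,\mathrm{sech}^2\epsilon$ are bounded for $j=1,2$. The product of the last two factors therefore has a second $\eta$-derivative that is bounded uniformly in $\Delta,\theta,\theta'$ for $|\eta|\le1/2$. Also, $\mathcal D$ is even in $\eta$. It follows that $|\mathcal D-\mathrm{sech}^2\Delta|\le C/b^2$.

We may thus take the limit under the integral over $b$:

$$
G_n(d)=1-c_n|d|+o(d),\qquad c_n=\int_0^\infty[1-D_n(b)]\,db. \tag{11}
$$

No cutoff is needed. Inserting Eq. (11) into Eq. (9) gives Eq. (1), with $P_{\rm lin}=P_*M_2$ and

$$
M_k=\int\frac{d\mathbf n}{4\pi}\,\frac{R^{k+3-q}}{2(1-s)}\,|\mathbf e\cdot\mathbf n|^k=\int\frac{d^3R}{4\pi}\,\delta(Z-1)\,R^{-q}\,|\mathbf e\cdot\mathbf R|^k. \tag{12}
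$$

## V. Results

### A. Deformational relaxation

For $n=3$ we have $u=\theta$. If $\epsilon=|x|$ were replaced by $x=b+\cos\theta$, Eq. (10) would give exactly 1. For two points $x,x'$ of the cycle,

$$
\int_{-\infty}^\infty db\,\left[(x-x')^2-(|x|-|x'|)^2\right]=\tfrac23|x-x'|^3 .
$$

Since $D_3$ is even in $b$,

$$
c_3=\frac1{3\pi^2}\int_0^{2\pi}\!d\theta\int_0^\infty\frac{dv}{v^2}\,|\cos(\theta+v)-\cos\theta|^3=\frac{64}{9\pi^2}\int_0^\infty\frac{|\sin(v/2)|^3}{v^2}\,dv=\frac{32}{9\pi^2}. \tag{13}
$$

### B. Piezoelectric relaxation

For $n=1$, put $\epsilon=1/\varrho$. Then $\varrho(\theta)$ is a conic section of eccentricity $1/b$, and $du=\varrho^2d\theta$ is Kepler's law of areas. The reduced time is the time of orbital motion. Pairs with $b>1$ correspond to ellipses. Pairs with $b<1$, whose bare levels cross, correspond to the two branches of a hyperbola.

By Parseval's theorem, Eq. (10) reads

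$$
D=4\sum_{k\ge1}k|\epsilon_k|^2\qquad\text{or}\qquad D=\frac1{\pi^2}\sum_{\rm arcs}\int_0^\infty k\,|\hat\epsilon(k)|^2dk. \tag{14}
$$

In the first case $\epsilon=\sum\epsilon_ke^{iku}$, with the period scaled to $2\pi$. In the second, $\hat\epsilon(k)=\int\epsilon\,e^{-iku}du$. The Bessel-function identities used below can be found in Ref. [11]. We write $p_j=4^{-j}\binom{2j}{j}$.

**Ellipses.** With $\eta=1/b$ and the eccentric anomaly $\xi$,

$$
\epsilon=\frac{b(1-\eta^2)}{1-\eta\cos\xi},\qquad u=\xi-\eta\sin\xi .
$$

Hence $\epsilon_k=b(1-\eta^2)J_k(k\eta)$, and

$$
D_1=\frac{4(1-\eta^2)^2}{\eta^2}\sum_{k\ge1}kJ_k^2(k\eta). \tag{15}
$$

This Kapteyn series is familiar from radiation theory [12]. We insert the expansion

$$
J_k^2(y)=\sum_{j\ge k}(-1)^{j-k}\binom{2j}{j-k}\frac{(y/2)^{2j}}{(j!)^2}
$$

and collect powers of $\eta$:

$$
D_1=2(1-\eta^2)^2\sum_{j\ge1}(2j+1)\,p_j\,\mu_j\,\eta^{2j-2}, \tag{16}
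$$

$$
\mu_j=\frac2{(2j+1)!}\sum_{k=1}^j(-1)^{j-k}\binom{2j}{j-k}k^{2j+1}. \tag{17}
$$

Twice the sum in Eq. (17) is the $2j$-th central difference of $|k|^{2j+1}$ at zero. Such a difference is the average of the $2j$-th derivative, here $(2j+1)!\,|k|$, over a sum $X_{2j}$ of $2j$ independent variables uniform on $[-\frac12,\frac12]$. Therefore $\mu_j=\langle|X_{2j}|\rangle$, which is positive and $O(\sqrt j)$.

The rearrangement is absolutely convergent at small $\eta$. Equations (15) and (16) are both analytic on $0<\eta<1$, so they agree throughout this interval.

**Hyperbolas.** The two arcs are

$$
\epsilon=\frac{1-b^2}{\cosh\xi\mp b},\qquad u=\sinh\xi\mp b\xi ,
$$

and $\hat\epsilon=2(1-b^2)e^{\pm\pi kb/2}K_{ikb}(k)$. Thus

$$
D_1=\frac8{\pi^2}(1-b^2)^2\int_0^\infty k\cosh(\pi kb)\,K_{ikb}^2(k)\,dk. \tag{18}
$$

The product formula for Macdonald functions gives

$$
\cosh(\pi kb)\,K_{ikb}^2(k)=\int_{-\infty}^\infty K_0(2k\cosh t)\cosh[kb(\pi+2it)]\,dt .
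$$

We expand in $b$ and use $\int_0^\infty k^{2j+1}K_0(2k\cosh t)\,dk=(j!)^2/(4\cosh^{2j+2}t)$. The result is

$$
D_1=\frac4{\pi^2}(1-b^2)^2\sum_{j\ge0}\frac{\nu_{j+1}}{p_j}\,b^{2j}, \tag{19}
$$

$$
\nu_{j+1}=\frac12\int_{-\infty}^\infty\frac{(\pi/2+it)^{2j}}{\cosh^{2j+2}t}\,dt. \tag{20}
$$

Put $t=y+i\pi/2$. The integrand becomes $-y^{2j}/\sinh^{2j+2}y$ on the line $\mathrm{Im}\,y=-\pi/2$. Adding $y^{-2}$ leaves the integral unchanged and removes the pole at the origin. The contour can then be moved to the real axis:

$$
\nu_j=\int_0^\infty\left[1-\left(\frac y{\sinh y}\right)^{2j}\right]\frac{dy}{y^2}. \tag{21}
$$

So $\nu_j$ is also positive and $O(\sqrt j)$.

The expansion is absolutely convergent for $b<2/\pi$, because $|\pi/2+it|\le(\pi/2)\cosh t$. To extend it, write Eq. (10) as an integral over $\xi,\xi'$. For complex $|b|<1$, its denominators $\cosh\xi\mp b$ and $u(\xi)-u(\xi')$ are in modulus at least $1-|b|$ times their values at $b=0$. Hence $D_1$ is analytic in this disk, and Eq. (19) holds for all $b<1$.

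As a check, the two independent series (16) and (19) have the same limit at the parabolic orbit:

$$
D_1(1)=\frac4{\pi\sqrt3}. \tag{22}
$$

This follows from the large-$j$ limits given below.

**The coefficient.** All terms of both series are positive, so they may be integrated one by one. We use $|db|=d\eta/\eta^2$ and

$$
\int_0^1(1-y^2)^2y^{2j}dy=\frac8{(2j+1)(2j+3)(2j+5)} .
$$

The $j=1$ term of Eq. (16), combined with the 1 in Eq. (11), contributes $5/3$. On $b<1$, the 1 contributes unity. Altogether,

$$
\boxed{\,c_1=\frac83-16\sum_{j\ge2}\frac{p_j\,\mu_j}{(2j-3)(2j-1)}-\frac{32}{\pi^2}\sum_{j\ge0}\frac{\nu_{j+1}}{p_j\,(2j+1)(2j+3)(2j+5)}\,} \tag{23}
$$

This can be evaluated by hand with controlled error. Equations (17) and (20) give

$$
\mu_2=\tfrac7{15},\quad \mu_3=\tfrac{239}{420},\quad \mu_4=\tfrac{1487}{2268},\qquad \nu_1=1,\quad \nu_2=\tfrac13+\tfrac{\pi^2}9,\quad \nu_3=\tfrac15+\tfrac{\pi^2}3-\tfrac{4\pi^4}{225}.
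$$

Including the prefactors, the first three terms of the two sums add up to $1.20497$ and $0.35272$. The tails are bounded with three facts.

- The ratio $\mu_j/\sqrt j$ decreases to $1/\sqrt{3\pi}$. Latała and Oleszkiewicz [13] proved that $\langle|\sum a_iU_i|^p\rangle$ is Schur-convex in $(a_i^2)$ for $1\le p\le2$ and independent, identically distributed, symmetric uniform $U_i$. We use $p=1$, and the limit is the Gaussian value.
- The ratio $\nu_j/\sqrt j$ increases to $\sqrt{\pi/3}$. After rescaling $y\to y/\sqrt j$ in Eq. (21), the subtracted term is $\prod_l(1+y^2/j\pi^2l^2)^{-2j}$, which decreases to $e^{-y^2/3}$.
- By the ratios of successive terms, $\sqrt j\,p_j$ increases to $1/\sqrt\pi$, while $\sqrt{j+1}/[(2j+1)p_j]$ decreases to $\sqrt\pi/2$.

Consequently

$$
0.1792<p_j\mu_j<0.1850\quad(j\ge5),\qquad 0.8995<\frac{\nu_{j+1}}{(2j+1)p_j}<0.9357\quad(j\ge3).
$$

The remaining factors telescope, with prefactors included, to $8/7$ and $16/9\pi^2$. We obtain

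$$
0.728<c_1<0.743. \tag{24}
$$

At $H=0$ we have $R=1$, $s=1/2$ and $M_k=1/(k+1)$. Therefore

$$
\frac{P}{P_{\rm lin}}\simeq1-\frac34c_n\mathcal LF,\qquad \frac34c_1\approx0.55,\qquad \frac34c_3\approx0.27. \tag{25}
$$

The piezoelectric correction is thus negative and depends on frequency only through $\mathcal L$. It is about $5.5\mathcal L$ times larger in magnitude than the estimate of Ref. [7]. The factor $(\omega\tau)^{-1}$ of Ref. [6] is absent.

### C. Dependence on the magnetic field

Equations (6) and (12) give the answer for every $h$ and $\chi$. Because $R$ and $s$ decrease with $h$, *both $M_2$ and $M_3$ decrease strictly with $h$, for every polarization.*

The surface also has an explicit parametrization. Let $z$ and $\rho$ be the components of $\mathbf R$ along and across $\mathbf H$. The conditions $Z=1$ and stationarity in $s$ are linear in $z^2$ and $\rho^2$. Their solution is

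$$
z=\frac{2\beta}h\sqrt{1-\psi},\qquad \rho=\frac{2\sinh\beta}h\sqrt\psi,\qquad \psi=\frac{h-2\beta}{\sinh\beta\cosh\beta-\beta}.
$$

Here $\beta$ runs from the root $\beta_0$ of $\psi=1$ to $h/2$, while $z$ runs from 0 to 1. Since $\partial Z/\partial\rho^2=(h/4)\coth\beta$,

$$
M_k=\frac2h\int_0^1\frac{dz\,\tanh\beta}{(z^2+\rho^2)^{q/2}}\,\big\langle|z\cos\chi+\rho\sin\chi\cos\phi|^k\big\rangle_\phi, \tag{26}
$$

where the brackets denote the average over the azimuth $\phi$.

**Weak fields.** Equation (6) gives $R\simeq1-h^2\sin^2\alpha/24$ and $2(1-s)\simeq1+h^2\sin^2\alpha/12$. Hence

$$
M_k=\frac1{k+1}\left[1-\frac{(k+5-q)(2+k\sin^2\chi)}{24(k+3)}\,h^2+O(h^4)\right]. \tag{27}
$$

For $q=1$ and $\chi=0,\pi/2$ this reproduces the six coefficients tabulated in Ref. [7], with $35/144$ in place of $0.25$.

**Strong fields, $q=1$.** Here $e^{2\beta_0}\simeq4h$, so $\tanh\beta=1-O(1/h)$. On the surface,

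$$
\rho^2=\frac4h\max_s\left[\tanh(hs)\left(1-s-\frac{z^2}{4s}\right)\right]=\frac4h\left[1-z+O\!\left(\frac{\ln h}h\right)\right].
$$

The upper bound follows from $s+z^2/4s\ge z$, and the lower bound from the choice $s=z/2+(\ln h)/h$.

For fixed $\chi\ne\pi/2$ one may drop $\rho$ in Eq. (26). For $\chi=\pi/2$ the integral needed is

$$
\int_0^1\frac{(1-z)^{k/2}\,dz}{\sqrt{z^2+4(1-z)/h}}=\frac12\ln h-\int_0^1\frac{1-(1-z)^{k/2}}z\,dz+o(1).
$$

The last integral equals 1 for $k=2$ and $8/3-2\ln2$ for $k=3$.

**Strong fields, $q=5$.** Off the axis, Eq. (6) gives $s\to0$ and $R\simeq2/(\sqrt h\sin\alpha)$. The latter expression is also an upper bound on $R$, so the limit may be taken inside Eq. (12). Table I collects the results.

**Table I.** The moments at $h\gg1$.

| Case | $M_2$ | $M_3$ |
|---|---|---|
| $q=1$, $\chi\neq\pi/2$ | $h^{-1}\cos^2\chi$ | $\frac23h^{-1}\lvert\cos\chi\rvert^3$ |
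| $q=1$, $\chi=\pi/2$ | $2h^{-2}(\ln h-2)$ | $\frac{32}{3\pi}h^{-5/2}\left(\ln16h-\frac{16}3\right)$ |
| $q=5$, $\chi=0$ | $\frac16$ | $\frac23h^{-1/2}$ |
| $q=5$, $\chi=\pi/2$ | $\frac16$ | $\frac8{9\pi}h^{-1/2}$ |

For $q=1$ the leading terms agree with Ref. [7], with one exception. The prefactor $64/3$ of the transverse nonlinear term given there should be $128/3\pi$.

Inside the Coulomb gap, $P_*$ does not contain $a_H$, and $1/6<M_2\le1/3$. At fixed $\mathcal L$, *no magnetic field reduces the linear absorption by more than a factor of two*. The nonlinear term, however, is proportional to $a_Hh^{-1/2}\propto H^{-1/2}$ in strong fields. This contrast separates the two pair distributions.

### D. Polarization dependence

The derivation of Eqs. (9) and (12) applies equally to an anisotropic donor with $\zeta=r/a(\mathbf n)$, where $a(\mathbf n)$ is even, positive and continuous. In all cases

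$$
M_3(\mathbf e)=\int\frac{d\mathbf n}{4\pi}\,|\mathbf e\cdot\mathbf n|^3\,\sigma(\mathbf n),\qquad \sigma=\frac{R^{5-q}}{\partial_RZ}.
$$

This is a generalized cosine transform, which is known to be invertible [14]. By the Funk–Hecke formula, it multiplies each spherical harmonic of $\sigma$ of even degree $\ell$ by

$$
\int_0^1t^3P_\ell(t)\,dt=\frac{6P_\ell(0)}{(\ell-3)(\ell-1)(\ell+2)(\ell+4)}\ne0. \tag{28}
$$

The polarization dependence of the $|F|$ term therefore determines $\sigma(\mathbf n)$ completely. At $H=0$ we have $\sigma\propto a(\mathbf n)^{6-q}$, so it determines the shape of the wave-function tail.

The linear absorption contains only the harmonics $\ell\le2$ and is isotropic in a cubic crystal. An analytic $F^2$ correction contains only $\ell\le4$. The factors (28) are $1/4,\ 1/8,\ 1/64,\ -1/640,\dots$, so in practice only the first few harmonics will be accessible.

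## VI. Discussion

Equations (9), (13), (23) and (26) are exact statements about the model of Eqs. (2), (5) and (7) in the stated limits. The following remarks on applying them are estimates.

The pairs responsible for the correction have $\Delta\sim d$. Their tunneling amplitude is $\Lambda\sim T\sqrt{\omega\tau}$ for $n=3$ and $\Lambda\sim d\sqrt{\omega\tau}$ for $n=1$, where $d$ is again an energy.

For $n=3$, the replacement $\epsilon\to|x|$ requires $d\gg T\sqrt{\omega\tau}$. Below this amplitude the $F^2/\sqrt{\omega\tau}$ law of Refs. [6,7] applies, and the two corrections are comparable at the boundary. Above it, the two relaxation mechanisms have the same magnetic field dependence and differ only by the factor $c_1/c_3\approx2$.

The balance equation assumes adiabatic passage through the avoided crossing, $\Lambda^2\gg\hbar\omega d$. This means $d\ll T^2\tau/\hbar$ for $n=3$ and $d\gg\hbar/\tau$ for $n=1$.

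The rate law (2) must also hold at $\epsilon\sim d$. The coefficient $c_1$ therefore applies when $d$ exceeds the energy of a phonon whose wavelength is the pair size. At much smaller energies the piezoelectric rate gains a factor $\epsilon^2$ and takes the $n=3$ form. Interactions between pairs are neglected, and the $q=5$ results require the absorbing pairs to remain inside the Coulomb gap.

As in Ref. [7], relative corrections of order $1/\mathcal L$ are omitted. For $n=1$ they include a shift of $\mathcal L$ by $\ln(T/d)$ in the nonlinear term. In real samples they will exceed the uncertainty in Eq. (24). For $\mathcal L=5$, Eq. (25) suggests a 10% decrease of the absorption already at $F\approx0.04$.

## VII. Conclusions

We have calculated the low-frequency nonlinear absorption by impurity pairs without a cutoff and for any magnetic field.

- The piezoelectric correction is negative and linear in the amplitude. Its coefficient is given exactly by Eq. (23), $c_1\approx0.74$, which replaces the conflicting estimates of Refs. [6,7].
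- The dependence on the strength and direction of the magnetic field is given by Eqs. (9) and (26). The linear and nonlinear moments both decrease monotonically with the field parameter $h$.
- Inside the Coulomb gap the linear absorption falls by at most one half, while the nonlinear term falls as $H^{-1/2}$.
- The polarization dependence of the nonanalytic term determines the anisotropy of tunneling.
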